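\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\Do}{\mathsf D}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\bv}{\mathbf v}
\title{On the second main term in the equation with products of differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}Annotation.\end{center}
{\it\small Shkredov found an asymptotic formula for the number of pairs of equal products of $k$ differences of a set $A\subseteq\F_p$. For every $k\ge3$ we determine the error term of his formula asymptotically, for all sets whose size is not within a power of the logarithm from $\sqrt p$. The method also gives\\
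$\bullet$ superquadratic growth of $(A-A)(A-A)(A-A)$ whenever $|A|\le p^{1/2-\varepsilon}$,\\
$\bullet$ an exponent above $2/3$ for the number of dot products of $P\subseteq\F_p^2$ whenever $|P|\le p^{3/2-\varepsilon}$.}

\section{Introduction}

Let $p$ be an odd prime and let $A\subseteq\F_p$ have $N\ge2$ elements. We study the number $\Do^\times_k(A)$ of solutions to
$$(a_1-a_2)\cdots(a_{2k-1}-a_{2k})=(a'_1-a'_2)\cdots(a'_{2k-1}-a'_{2k}),\qquad a_i,a_i'\in A.$$
It governs the growth of products of difference sets and the moments of double character sums, and for $k=2$ it enters bounds for trilinear exponential sums \cite{PS}. Shkredov \cite{Sh} proved the following (we insert the trivial bound for the additive energy into his formula).

\begin{theorem}\label{t:old}
For $k\ge2$ one has $\Do^\times_k(A)=N^{4k}/p+O(N^{4k-2+2^{1-k}}\log^4N)$. If $N\le p^{48/97}$, then $\Do_2^\times(A)\ll N^{13/2-c}$ for any $c<1/192$.
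\end{theorem}

The last exponent was lowered to $84/13$ in \cite{MPSS}. Recently Lewko \cite{Le} and Miao and Xie \cite{MX} proved the Szemer\'edi--Trotter theorem over $\F_p$, and a Guth--Katz theorem followed \cite{PSTX}. A routine application of \cite{Le} gives the error term $O(N^{4k-2}\log N)$, see Section \ref{s:first}. For $k=2$ this agrees with the real case \cite{RR} and is attained by intervals. Our main result passes this quadratic threshold.

\begin{theorem}\label{t:main}
Put $\Delta=\max\{1/N,\ \min\{N^2/p,\,p/N^2\}\}$. There is an absolute constant $c>0$ such that for every $A\subseteq\F_p$ and every $k\ge3$
\begin{equation}\label{f:main}
\Do^\times_k(A)=\frac{N^{4k}}p+\Big(\Big(k-\frac Np\Big)^2+O_k(\Delta^c\log^2N)\Big)N^{4k-2}.
\end{equation}
If $N\le p^{2/9}$, then $\Delta^c\log^2N$ can be replaced by $N^{-1/16}\log^5N$.
\end{theorem}

Thus the second term depends on the size of $A$ only. Intervals show that this is false for $k=2$. The $O$-term in \eqref{f:main} tends to zero as $N\to\infty$ outside a window $\sqrt p\,\log^{-C}p\le N\le\sqrt p\,\log^Cp$.

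We do not obtain the second main term inside the window. For $N\asymp\sqrt p$ it would imply, by \eqref{f:id} below, that $\sum_{a,b\in A}\chi(a-b)=o(N^2)$ for every nonprincipal character $\chi$. As far as we know this is open, although Cochrane \cite{Co} has passed the square--root barrier for Paley cliques.

\begin{corollary}\label{c:triple}
If $N\le p^{1/2-\varepsilon}$, then $|(A-A)(A-A)(A-A)|\gg_\varepsilon N^{2+c\varepsilon}$.
\end{corollary}

Clearly, $1/2$ cannot be increased here. Over the reals superquadratic growth of this set is due to Balog, Roche-Newton and Zhelezov \cite{BRZ}, see also \cite{SZ}. We derive Theorem \ref{t:main} from a statement on dot products.

\begin{theorem}\label{t:dot}
Let $t\ge2$ be an integer, $K\ge\max\{2,\log t\}$, and let $Y\subseteq\F_p^*$, $|Y|\le t$. Let $U,V\subseteq\F_p^2\setminus\{0\}$, $|U|,|V|\ge t^{3/2}/K$. If $u\cdot v\in Y$ for at least $|U||V|/K$ pairs $(u,v)\in U\times V$, then $\min\{t,p/t\}\le K^C$, where $C$ is absolute.
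\end{theorem}

\begin{corollary}\label{c:dot}
Let $0<\varepsilon<1$ and let $P\subseteq\F_p^2$, $|P|\le p^{3/2-\varepsilon}$, determine a nonzero dot product. Then $P$ determines $\gg_\varepsilon|P|^{2/3+c\varepsilon}$ dot products.
\end{corollary}

The exponent $2/3$ in this range is due to Rudnev \cite{R1}. Over the reals it was exceeded by Hanson, Roche-Newton and Senger \cite{HRS}.

In the proof we count tuples up to projective equivalence, an idea taken from Rudnev's work on cross--ratios \cite{R2}. On its own it works for $N$ below $p^{1/3}$. To reach $\sqrt p$ we show that a balanced counterexample to Theorem \ref{t:dot} produces an unbalanced one, whose directions must resemble a progression. A quadratic substitution then yields another example, and the two progression structures are incompatible.

\section{Notation}

Logarithms are binary, and $c,C$ are positive absolute constants. Given a parameter $K\ge2$, we write $a\preceq b$ for $a\le K^Cb$, and $a\approx b$ for $a\preceq b\preceq a$. We apply our statements freely with $K$ replaced by a fixed power of $K$. The constant $C_0$ is sufficiently large, and in each statement it is chosen after the constants of the preceding ones.

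For $f:\F_p^*\to\mathbb C$ put $\hat f(\chi)=\sum_xf(x)\chi(x)$. Convolutions are multiplicative, norms are not normalized, and $\chi(0)=0$ for all $\chi$. Put
$$S(\chi)=\sum_{a,b\in A}\chi(a-b),\qquad E_k=\frac1{p-1}\sum_{\chi\ne\chi_0}|S(\chi)|^{2k}.$$

When a set $Y\subseteq\F_p^*$ with $|Y|\le t$ is given, vectors $u,v\in\F_p^2$ are \emph{adjacent} if $u\cdot v\in Y$, and $e(U,V)$ counts adjacent pairs in $U\times V$. For a tuple $\bv=(v_1,\dots,v_j)$ let $T(\bv)$ be the set of its common neighbours in the whole plane. Thus $T(h\bv)=h^{-\top}T(\bv)$ for $h\in\GL_2(\F_p)$. A tuple is \emph{proper} if $v_1,v_2$ are linearly independent, and then $|T(v_1,v_2)|\le t^2$. A \emph{direction} is a line through the origin, that is, a point of $\PP^1(\F_p)$. The direction of $v$ is $\bar v$.

A \emph{standard subgroup} of $\PGL_2(\F_p)$ is a maximal torus or a subgroup of order $p$. Every cyclic subgroup lies in a standard one. A standard subgroup acts simply transitively on the set $\Omega$ of points of $\PP^1(\F_p)$ which it does not fix. In a suitable projective coordinate over $\overline{\F}_p$, the set $\Omega$ is a subgroup of $\G_a$ or $\G_m$ and the action is by translations. We call the resulting operation $\star$ on $\Omega$ a \emph{standard law}.

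\section{Preliminaries}

We use Lewko's theorem \cite[Theorem 1]{Le} in the following form.

\begin{theorem}\label{t:ST}
Any $m$ points and $n$ lines in $\F_p^2$ determine at most $3(mn)^{2/3}+m+n+mn/p$ incidences.
\end{theorem}

Let $U,V\subseteq\F_p^2\setminus\{0\}$ and $|Y|\le t$. Suppose that $\mu=t$, or that $\mu\le t$ and no direction contains more than $\mu$ vectors of $V$. Then each line $\{u:u\cdot v=y\}$ arises from at most $\mu$ pairs $(v,y)\in V\times Y$. Split the pairs into at most $\mu$ families of distinct lines. Theorem \ref{t:ST} and concavity give
\begin{equation}\label{f:e}
e(U,V)\le3(\mu/t)^{1/3}\,t\,(|U||V|)^{2/3}+t|U|+t|V|+t|U||V|/p.
\end{equation}

\begin{lemma}\label{l:mom}
Let $V\subseteq\F_p^2\setminus\{0\}$, $1\le|V|\le t^2$, and $\lambda_0=2t/p+2t/|V|$. Let $U_\lambda$ be the set of $u\in\F_p^2$ having at least $\lambda|V|$ neighbours in $V$. Then for $\lambda_0\le\lambda\le1$, with summation over proper tuples,
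\begin{gather}
|U_\lambda|\ll\frac{t^3}{\lambda^3|V|},\label{f:rich}\\
|V|^{-3}\sum_{\bv\in V^3}|T(\bv)|\ll\frac{t^3}p+\frac{t^3\log t}{|V|},\label{f:m3}\\
|V|^{-4}\sum_{\bv\in V^4}|T(\bv)|\ll\lambda_0^2t^2+\frac{\lambda t^3}{|V|}+|U_\lambda|.\label{f:m4}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{f:e} we have $\frac\lambda2|U_\lambda||V|\le3t(|U_\lambda||V|)^{2/3}+t|V|$. This gives \eqref{f:rich}, because $|V|\le t^2$. Let $u$ have $d(u)|V|$ neighbours in $V$. A proper pair has at most $t^2$ common neighbours, so
$$|V|^{-j}\sum_{\bv\in V^j}|T(\bv)|\le\lambda_0^{j-2}t^2+\sum_{u:\,d(u)\ge\lambda_0}d(u)^j.$$
Now sum \eqref{f:rich} dyadically.
\end{proof}

We need the Balog--Szemer\'edi--Gowers theorem \cite{TV}.

\begin{lemma}\label{l:BSG}
Let $X_1,X_2,X_3$ be subsets of an abelian group, of sizes at most $Kn$. Suppose that $x_1x_2=x_3$ has at least $n^2/K$ solutions with $x_i\in X_i$. Then each $X_i$ has a subset $X$ with $|X|\succeq n$ and $|XX|\preceq n$.
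\end{lemma}

The next lemma is a standard consequence of the theory of growth in groups begun by Helfgott \cite{He}.

\begin{lemma}\label{l:group}
Let $S\subseteq\PGL_2(\F_p)$, $|S|\le pK^{-C_0}$, and let $g_1^{-1}g_2=g_3^{-1}g_4$ have at least $|S|^3/K$ solutions in $S$. Then a left coset of a standard subgroup contains $\succeq|S|$ elements of $S$.
\end{lemma}
\begin{proof}
By Tao's non--commutative version of Lemma \ref{l:BSG}, see \cite[Section 5]{Tao}, there is a $K^C$--approximate group $H$ with $|H|\approx|S|$ and $|S\cap Hy|\succeq|S|$ for some $y$. Embed $\PGL_2$ in $\GL_3$. The main theorem of \cite{EMPS} gives subgroups $H_1\trianglelefteq H_2$ such that $H_2/H_1$ is nilpotent, $H_1\subseteq H^C$, and $\preceq1$ cosets of $H_2$ cover $H$. In particular, $|H_1|<p$.

We use Dickson's classification. If $p\nmid|H_2|$, then $H_2$ has a cyclic subgroup of bounded index. Otherwise $H_2$ contains a subgroup $Q$ of order $p$, and either normalizes $Q$ or contains $\mathrm{PSL}_2(\F_p)$. Unless $H_2=Q$, every term of its lower central series then contains $Q$, which contradicts $|H_1|<p$. So $\preceq1$ left cosets of a cyclic group $Z$ cover $H$. Finally, $xZy$ is a left coset of $y^{-1}Zy$.
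\end{proof}

\section{First results}\label{s:first}

A product of $k$ differences vanishes for $Z_k=N^{2k}-(N^2-N)^k$ tuples. By orthogonality,
\begin{align}
\Do_k^\times(A)&=\frac{(N^{2k}-Z_k)^2}{p-1}+Z_k^2+E_k
=\frac{N^{4k}}p+\frac p{p-1}\Big(Z_k-\frac{N^{2k}}p\Big)^2+E_k\notag\\
&=\frac{N^{4k}}p+\Big(\Big(k-\frac Np\Big)^2+O_k(1/N)\Big)N^{4k-2}+E_k.\label{f:id}
\end{align}
Also, $E_{k+1}\le N^4E_k$. To estimate $E_2$ we pass to collinear triples, as in \cite{PS}. For $x\ne0$ let $R(x)$ count the triples in $A^3$ with $(a-b)/(a'-b)=x$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{f:SR}
|S(\chi)|^2\le N\sum_{b\in A}\Big|\sum_{a\in A}\chi(a-b)\Big|^2=N\hat R(\chi).
\end{equation}
Let $\ell$ run over the lines not parallel to an axis, and put $i=i(\ell)=|\ell\cap(A\times A)|$. Then $\|R\|_2^2=\sum_\ell i(i-1)^2$.

\begin{proposition}\label{p:E2}
One has $E_2\ll N^6\log N$. If $N\le\sqrt p$, then $\|R\|_2^2\ll N^4\log N$.
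\end{proposition}
\begin{proof}
Put $\theta=i-N^2/p$. By Theorem \ref{t:ST}, for $2\le\tau\le N$ there are $O(N^4/\tau^3)$ lines with $\theta\ge\tau$. Hence $\sum_{\theta\ge2}\theta^3\ll N^4\log N$. If $N\le\sqrt p$, then $i\ge3$ implies $\theta\ge\max\{2,i/2\}$, and at most $N^4$ lines have $i=2$. This and \eqref{f:SR} prove both claims in that case.

Let $N>\sqrt p$ and $\beta=(N-1)^2/(p-1)$. We have $\sum i=N^2(p-1)$, $\sum i(i-1)=N^2(N-1)^2$, $\sum\theta^2\le pN^2$ and $|1+\beta-N^2/p|\le1$. Therefore
$$\frac1{p-1}\sum_{\chi\ne\chi_0}\hat R(\chi)^2=\sum_\ell i(i-1-\beta)^2\ll\sum i+\frac{N^2}p\sum\theta^2+\sum_{\theta\ge2}\theta^3\ll N^4\log N.$$
It remains to use \eqref{f:SR}.
\end{proof}

The classical bound $|S(\chi)|\le N\sqrt p$, $\chi\ne\chi_0$, now gives $E_3\ll(p/N^2)N^{10}\log N$. This proves \eqref{f:main} for $N\ge\sqrt p$.

\section{On rich M\"obius transformations}

We consider two families of plane curves over $\overline{\F}_p$, depending on $s$ parameters.
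\begin{itemize}
\item[(I)] The hyperbolas $(x-z_1)(y-z_2)=\gamma$, $\gamma\ne0$. Here $s=3$.
\item[(II)] The curves $y=\gamma\star'\pi(z\star x)$ in $\G\times\G'$, where $z\in\G$, $\gamma\in\G'$. Here $s=2$, each of $(\G,\star)$, $(\G',\star')$ is $\G_a$ or $\G_m$, and $\pi$ is a fixed rational function of degree two, invariant under a reflection $x\mapsto x_0\star x^{-1}$ of $\G$.
\end{itemize}
In (II) the critical points of the function $\gamma\star'\pi(z\star x)$ determine $z\star z$. So a curve corresponds to at most two values of the parameters.

\begin{theorem}\label{t:inc}
Let $P$ be a set of at most $n^2$ points, let $10\le r\le n$, and let $n^2\le crp$ with a sufficiently small $c$. In each of the two families, the number of parameter values whose curves contain at least $r$ points of $P$ is $O(n^{2s}/r^{2s-1})$.
\end{theorem}

In characteristic zero such bounds are due to Pach and Sharir \cite{PaS} and to Solymosi and Tardos \cite{SoT}. For related results in positive characteristic see \cite{WW}, \cite{QH}, \cite{Zhi}. We give a proof in the Appendix.

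Choosing generic points at infinity, we turn the graphs of all elements of $\PGL_2(\F_p)$ into hyperbolas. Hence for $B,B'\subseteq\PP^1(\F_p)$ of sizes at most $n$,
\begin{equation}\label{f:mob}
|\{g\in\PGL_2(\F_p):|gB\cap B'|\ge r\}|\ll n^6/r^5\qquad(r\ge3,\ n^2\le crp).
\end{equation}
For $3\le r<10$ this is trivial.

\begin{corollary}\label{c:str}
Let $K^{C_0}\le n\le pK^{-C_0}$ and $|B|,|B'|\le Kn$. Suppose that $|gB\cap B'|\ge n/K$ for at least $n/K$ transformations $g$. Then there are a standard law $\star$ and a set $B_1\subseteq B$ with $|B_1|\succeq n$ and $|B_1\star B_1|\preceq n$.
\end{corollary}
\begin{proof}
Let $S$ consist of $\lceil n/K\rceil$ such transformations. By the Cauchy--Schwarz inequality, $|gB\cap g'B|\succeq n$ for $\succeq n^2$ pairs $g,g'\in S$. By \eqref{f:mob}, the quotient $g^{-1}g'$ takes $\preceq n$ values on these pairs. So Lemma \ref{l:group} applies, and $S\supseteq g_0S_0$, where $S_0$ lies in a standard subgroup and $|S_0|\approx n$. There are $\succeq n^2$ pairs $(g,b)\in S_0\times B$ with $gb\in g_0^{-1}B'$. Discard the at most two fixed points and apply Lemma \ref{l:BSG}.
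\end{proof}

\section{On sets with few dot products}

Let $t\ge2$ be an integer, $K\ge\max\{2,\log t\}$, and $U,V\subseteq\F_p^2\setminus\{0\}$. We call $(U,V,Y)$ \emph{extremal} if
$$|Y|\le t,\qquad e(U,V)\ge|U||V|/K,\qquad|U||V|\ge t^3/K.$$
We shall often assume that
\begin{equation}\label{f:large}
|U|,\ |V|,\ p\ \ge K^{C_0}t.
\end{equation}

\begin{lemma}\label{l:clean}
An extremal triple with \eqref{f:large} has $|U||V|\approx t^3$, and so $|U|,|V|\le t^2$. Passing to subsets of $U,V,Y$, and keeping $\succeq t^3$ adjacent pairs, we can ensure the following.
\begin{itemize}
\item[\rm(i)] The sets $U$ and $V$ lie in $\preceq|U|/t$ and $\preceq|V|/t$ directions, respectively, and each direction contains $\preceq t$ of their vectors.
\item[\rm(ii)] Each $v\in V$ has $\succeq|U|$ neighbours in $U$, and each $u\in U$ has $\succeq|V|$ neighbours in $V$.
\item[\rm(iii)] $|YY|\preceq t$.
\end{itemize}
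\end{lemma}
\begin{proof}
By \eqref{f:large} the last three terms of \eqref{f:e} are negligible. Hence $|U||V|\preceq t^3$.

Let $L\ge1$. A vector has at most $t$ neighbours in a given direction. So the directions with more than $Lt$ vectors of $V$ carry at most $|U||V|/L$ adjacent pairs. By \eqref{f:e}, those with fewer than $t/L$ vectors carry at most $3(K/L)^{1/3}|U||V|$ pairs, apart from negligible terms. The same holds for $U$. Taking $L=K^C$, we see that for any subset of $Y$ giving $\succeq t^3$ adjacent pairs we can achieve (i) and retain half of these pairs.

Do this first for the set $Y_0$ of those $y\in Y$ which equal $u\cdot v$ for at least $|U||V|/(2Kt)$ pairs. Some pair of the remaining directions carries $\succeq t^2$ adjacent pairs. Lemma \ref{l:BSG} gives $Y_1\subseteq Y_0$ with $|Y_1|\succeq t$ and $|Y_1Y_1|\preceq t$. By the definition of $Y_0$, the set $Y_1$ gives $\succeq t^3$ adjacent pairs in the original $U\times V$. Now achieve (i) for $Y_1$, and delete vertices of small degree repeatedly to get (ii).
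\end{proof}

\begin{lemma}\label{l:dir}
Let an extremal triple satisfy \eqref{f:large}, {\rm(i)--(iii)} and $|V|\le Kp$. Put $n=|V|/t$. Then there are a standard law $\star$ and a set $B$ of directions, each containing $\succeq t$ vectors of $V$, such that $|B|\succeq n$ and $|B\star B|\preceq n$.
\end{lemma}
\begin{proof}
We have $|U|\approx t^2/n$. By convexity, a proportion $\succeq1$ of the quadruples in $V^4$ have $\succeq|U|$ common neighbours. By (i), the proportion of improper tuples is $\preceq1/n$. By \eqref{f:m3}, the mean of $|T(\bv)|$ over proper triples is $\preceq|U|$. Hence, by Markov's inequality, there are $\succeq n^3t^3$ proper triples $\bv$ such that $|T(\bv)|\approx|U|$, and such that $|T(\bv,v)|\succeq|U|$ for $\succeq nt$ vectors $v\in V$.

For each of them take $g_\bv\in\GL_2(\F_p)$ with $g_\bv\bv=(e_1,e_2,\xi)$, where $e_1,e_2$ is the standard basis. The set $T_\xi=T(e_1,e_2,\xi)$ lies in $Y\times Y$, so it has at most $t$ points in each direction. Thus it contains $\succeq|U|^2$ linearly independent pairs. An independent pair from $Y\times Y$ lies in at most $t^2$ of the sets $T_\xi$. Hence $\preceq t^6/|U|^2\approx n^2t^2$ vectors $\xi$ occur. Fix a vector $\xi$ which occurs for $\succeq nt$ triples. The corresponding matrices $g_\bv$ are distinct, and by (i) they give $\succeq n$ distinct elements of $\PGL_2(\F_p)$.

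Let $W$ be the set of vectors having $\succeq|U|$ neighbours in $T_\xi$, with the same threshold as above. Then $|W|\preceq nt$, by \eqref{f:rich} applied to $T_\xi$. Each of our matrices sends $\succeq nt$ vectors of $V$ into $W$. So, by (i), it sends $\succeq n$ directions containing $\succeq t$ vectors of $V$ to directions containing $\succeq t$ vectors of $W$. There are $\preceq n$ directions of either kind. Since $n\preceq\min\{t,p/t\}$, Corollary \ref{c:str} applies and finishes the proof.
\end{proof}

We apply this lemma twice, before and after a quadratic substitution.

\begin{proposition}\label{p:thin}
If $(U,V,Y)$ is extremal and $|V|\le Kp$, then $\min\{|U|,|V|\}\preceq t$.
\end{proposition}
\begin{proof}
Otherwise we may assume \eqref{f:large} and (i)--(iii). Take $n,B,\star$ from Lemma \ref{l:dir} and let $V_1=\{v\in V:\bar v\in B\}$, so that $|V_1|\approx nt$. By (ii) and the Cauchy--Schwarz inequality, there are $\succeq|U|n^2t^2$ triples $(u,v,v')\in U\times V_1^2$ with $u$ adjacent to $v$ and $v'$. For $\succeq|U|nt^2$ of them $\bar v\star\bar v'$ has the same value $x_0$. In other words $\bar v'=\iota\bar v$, where $\iota x=x_0\star x^{-1}$. The involution $\iota$ permutes $\Omega$, so it belongs to $\PGL_2(\F_p)$.

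For each $b\in B\cap\iota B$ choose the vector $w_b\in V_1$ of direction $\iota b$ which occurs most often as $v'$. By (i) we obtain $\succeq|U|nt\approx t^3$ pairs $(u,v)$ with $u$ adjacent to both $v$ and $w_{\bar v}$.

For $v\in V_2=\{v\in V:\bar v\in B\cap\iota B\}$ consider the quadratic form $q_v(u)=(u\cdot v)(u\cdot w_{\bar v})$. Over $\overline{\F}_p$, choose dual bases in which $\iota$ is $\mathrm{diag}(1,-1)$. If $v=(\alpha,\beta)$ in these coordinates, then $q_v$ is a nonzero multiple of $\alpha^2u_1^2-\beta^2u_2^2$. So the forms $q_v$ span a two--dimensional space. Let $q_1,q_2$ be its basis over $\F_p$, let $\varphi(v)\in\F_p^2$ be the coordinate vector of $q_v$, and put $\psi(u)=(q_1(u),q_2(u))$. Then
$$\psi(u)\cdot\varphi(v)=(u\cdot v)(u\cdot w_{\bar v}).$$
The diagonal form shows that $\psi$ is at most four--to--one and vanishes only at $0$. It also shows that $\varphi(v)$ has direction $\pi(\bar v)$, where $\pi$ is a rational function of degree two and $\pi\circ\iota=\pi$. The map $\varphi$ is injective on each direction, so it is at most two--to--one.

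It follows that $(\psi(U),\varphi(V_2),YY)$ is extremal, with $K^C$ in place of $K$ and, by (iii), with some $t'\approx t$ in place of $t$. The sizes of its first two sets are $\approx|U|$ and $\approx|V|$. Lemmas \ref{l:clean} and \ref{l:dir} give a standard law $\star'$ and a set $B'\subseteq\pi(B)$ with $|B'|\succeq n$ and $|B'\star'B'|\preceq n$.

Consider the curves (II) with $z\in B^{-1}$ and $\gamma\in B'$. There are $\succeq n^2$ such parameter values, and each curve contains at least $|B'|\succeq n$ points of $(B\star B)\times(B'\star'B')$. Theorem \ref{t:inc} gives $n^2\preceq n$. This contradicts \eqref{f:large}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dot}]
Suppose that $t,\,p/t\ge K^{C_0}$. The triple $(U,V,Y)$ is extremal with parameter $K^2$, and Proposition \ref{p:thin} shows that $|V|>p$. By Lemma \ref{l:clean} we may assume (i)--(iii) and
$$|U|\approx|V|\approx t^{3/2}\succeq p.$$
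For $h\in\GL_2(\F_p)$ put
$$a(h)=|\{u\in U:h^{-\top}u\in U\}|,\qquad b(h)=|\{v\in V:hv\in V\}|.$$

Let $\mu\preceq t$ be the largest number of vectors of $U$ or of $V$ in one direction. If $h$ sends exactly $r$ directions of $V$ to directions of $V$, then $b(h)\le\mu r$ and $\sum_{\lambda\ne0}b(\lambda h)\le\mu^2r$. The set $V$ has $\preceq t^{1/2}$ directions. So \eqref{f:mob} gives $\sum r^5\preceq t^3$, where the sum is over the elements of $\PGL_2(\F_p)$ with $r\ge3$. Here we used $K\ge\log t$. The same holds for $U$, whence
\begin{equation}\label{f:up}
\sum_{h:\,a(h)>2\mu}a(h)^5+\sum_{h:\,b(h)>2\mu}b(h)^5\preceq t^9.
\end{equation}

We shall contradict \eqref{f:up} by using the following observation twice. Let $\mathcal V$ be a family of proper tuples $\bv\in V^j$ with $|T(\bv)\cap U|\ge\theta$ and $|T(\bv)|\le\tau$. Let $\mathcal C$ be the number of ordered pairs of $\GL_2$--equivalent tuples in $\mathcal V$. Then
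\begin{equation}\label{f:coll}
\sum_{h:\,a(h)\ge\theta^2/(2\tau)}b(h)^ja(h)\ge\frac{\theta^2}{2\tau}\,\mathcal C.
\end{equation}
Indeed, take an equivalence class with $q$ members and transport all its sets $T(\bv)\cap U$ into one set $T(\bv_0)$. By the Cauchy--Schwarz inequality, the sizes of their $q^2$ pairwise intersections add up to at least $q^2\theta^2/\tau$. Intersections smaller than $\theta^2/(2\tau)$ give at most half of this amount. The intersection corresponding to $(\bv,h\bv)$ has size at most $a(h)$, and a given $h$ arises from at most $b(h)^j$ tuples in all. This proves \eqref{f:coll}.

First take $j=3$. By convexity, \eqref{f:m3} and Markov's inequality, there is such a family with $|\mathcal V|\succeq t^{9/2}$, $\theta\approx t^{3/2}$ and $\tau\approx t^3/p$. Proper triples form at most $p^2$ classes, so $\mathcal C\succeq t^9/p^2$. Put $p_1=\theta^2/(2\tau)\approx p$. Since $b^3a\le\max\{a,b\}^4$, inequality \eqref{f:coll} gives, after interchanging $U$ and $V$ if necessary,
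\begin{equation}\label{f:four}
\sum_{h:\,b(h)\ge p_1}b(h)^4\succeq t^9/p.
\end{equation}

Let $L$ be a large fixed power of $K$. The constants in the signs $\preceq$ below do not depend on this power, and $C_0$ is chosen after it. Fix $h$ with $b(h)\ge p_1$. Apply Lemma \ref{l:mom} to the set $V_h=\{v\in V:hv\in V\}$ with $\lambda=1/L$; here $\lambda_0\preceq t/p$. We claim that $|U_\lambda|\le t^3/(Lp)$. If not, choose by averaging a set $V'\subseteq V_h$ of size $\lceil p_1\rceil$ with $e(U_\lambda,V')\ge|U_\lambda||V'|/L$. Proposition \ref{p:thin} applies to $(U_\lambda,V',Y)$ with parameter $LK^C$ and gives $\min\{t^2/p,\,p/t\}\le(LK)^C$. This is impossible, because $t^2/p\succeq t^{1/2}$. So \eqref{f:m4} yields
$$|V_h|^{-4}\sum_{\bv\in V_h^4\text{ proper}}|T(\bv)|\preceq\frac{t^3}{Lp}.$$

By (ii), for each $v\in V_h$ there are $\succeq|U|^2$ pairs $(u,u')\in U^2$ with $u$ adjacent to $v$ and $u'$ adjacent to $hv$. Hence, by convexity, for a proportion $\succeq1$ of the tuples $\bv\in V_h^4$ both $\bv$ and $h\bv$ have $\succeq|U|$ common neighbours in $U$. The proportion of improper tuples is $\preceq t/p$. By Markov's inequality, for $\succeq b(h)^4$ tuples both $\bv$ and $h\bv$ belong to the family $\mathcal V$ of all proper quadruples with suitable parameters $\theta\approx t^{3/2}$ and $\tau\approx t^3/(Lp)$. These parameters do not depend on $h$.

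For this family \eqref{f:four} gives $\mathcal C\succeq t^9/p$, while $\theta^2/(2\tau)\approx Lp$ exceeds $2\mu$. Now \eqref{f:coll} with $j=4$ and \eqref{f:up} imply $Lt^9\preceq t^9$. This is false if $L$ is a large enough power of $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:dot}]
Remove the origin from $P$. If one direction contains half of $P$, then some point of $P$ is not orthogonal to it, and we get $|P|/2$ dot products. Otherwise at least half of all pairs have a nonzero dot product. Apply Theorem \ref{t:dot} with $U=V=P$, $t=\lceil|P|^{2/3+c\varepsilon}\rceil$ and $K=|P|^{2c\varepsilon}$. For small $c$ and large $|P|$ we have $\min\{t,p/t\}\ge|P|^{\varepsilon/3}>K^C$. So there are more than $t$ dot products.
\end{proof}

\section{Asymptotic formulae for products of differences}

It remains to prove Theorem \ref{t:main} for $N\le\sqrt p$. For $x\ne0$ put $\nu(x)=N^{-2}|\{(a,b)\in A^2:a-b=x\}|$, and let
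$$M_k=\|\nu^{*k}\|_2^2=\frac1{p-1}\sum_\chi|\hat\nu(\chi)|^{2k}.$$
For $k\ge3$ we have $E_k\le N^{4k}M_3$, and $|(A-A)(A-A)(A-A)|\gg1/M_3$ by the Cauchy--Schwarz inequality. In view of \eqref{f:id}, Theorem \ref{t:main} and Corollary \ref{c:triple} follow from the next result.

\begin{theorem}
If $N\le\sqrt p$, then $M_3\ll N^{-2}\Delta^c\log^2N$. If $N\le p^{2/9}$, then $M_3\ll N^{-2-1/16}\log^5N$.
\end{theorem}
\begin{proof}
By \eqref{f:SR} and Proposition \ref{p:E2} we have $M_3\le M_2\ll N^{-2}\log N$. Hence $K=C\log^2N/(N^2M_3)$ is at least $2\log N$ for a suitable $C$. By the H\"older inequality, $M_5\ge M_3^3/M_2^2\succeq N^{-2}$.

Put $\sigma=\nu*\nu$. Let $\sigma'$ be the restriction of $\sigma$ to $X=\{x:1/L\le N^2\sigma(x)\le L\}$, and let $f=\sigma'*\sigma'*\nu$. The part of $\sigma$ below this range has $\ell^2$--norm at most $L^{-1/2}/N$. The part above it has $\ell^1$--norm at most $N^2M_2/L$. So Young's inequality gives
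$$\|\nu^{*5}-f\|_2\le2L^{-1/2}/N+2N^2M_2^{3/2}/L.$$
Take for $L$ a large fixed power of $K$. Then $\|f\|_2^2\succeq N^{-2}$, $\|f\|_\infty\preceq N^{-2}$ and $|X|\preceq N^2$. Therefore $Y=\{y:f(y)\ge\|f\|_2^2/2\}$ has size $\preceq N^2$, and $\sum_{y\in Y}f(y)\succeq1$. It follows that $xx'(a-b)\in Y$ for $\succeq N^6$ tuples $(x,x',a,b)\in X^2\times A^2$. In particular, $|X|\approx N^2$. Apply Theorem \ref{t:dot} with $t\approx N^2$ to
$$U=\{(xa,x):x\in X,\ a\in A\},\qquad V=\{(x',-x'b):x'\in X,\ b\in A\}.$$
We obtain $1/\Delta\le K^C$, which is the first claim.

Now let $N\le p^{2/9}$ be large. Put $\rho=R/N^3$ and $\omega=\rho*\rho$. Then $\|\rho\|_1\le1$, $\|\rho\|_2^2\ll N^{-2}\log N$ and $\hat\rho\ge|\hat\nu|^2$. Let $Y\subseteq\F_p^*$, $|Y|\le N^{9/4}\le\sqrt p$. Choose $a_0,a_1,a_2,b_1,b_2,b_3\in A$ uniformly and $x_1,x_2$ with weights $\rho$. By the H\"older inequality, the event that all six numbers
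$$y_{ij}=x_i\,\frac{a_i-b_j}{a_0-b_j}\qquad(i=1,2,\quad j=1,2,3)$$
lie in $Y$ has measure at least $\omega(Y)^6$. Coincidences among the six elements of $A$ have measure $O(1/N)$, and we exclude them.

The points $(y_{1j},y_{2j})$ are then distinct and lie on a line not parallel to an axis. By Proposition \ref{p:E2} applied to $Y$, there are $O(|Y|^4\log N)$ possible matrices $(y_{ij})$. The cross--ratios $y_{ij}/y_{i1}$ determine the sextuple up to $\PGL_2$, and by \eqref{f:mob} there are $O(N^7)$ pairs of equivalent sextuples. So two independent choices give the same matrix with measure $O(N^{-5}\|\rho\|_2^4)$. The Cauchy--Schwarz inequality now gives
$$\omega(Y)\ll N^{-1/6}+|Y|^{1/3}N^{-3/4}\log N.$$
For $|Y|>N^{9/4}$ this bound is trivial.

Let $\omega_1$ be $\omega$ with its $\lceil N^{7/4}\rceil$ largest values removed. The removed mass is $O(N^{-1/6}\log N)$. For $i\ge N^{7/4}$ the $i$th largest value of $\omega$ is $O(i^{-2/3}N^{-3/4}\log N)$, and $\omega$ has at most $N^6$ nonzero values. By the Hausdorff--Young inequality,
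$$\frac1{p-1}\sum_\chi|\hat\omega_1(\chi)|^3\le\|\omega_1\|_{3/2}^3\ll N^{-9/4}\log^5N.$$
If $\hat\rho(\chi)\ge N^{-1/16}$, then $\hat\rho(\chi)^2\le2|\hat\omega_1(\chi)|$. Treating these characters separately, we get
$$M_3\le\frac1{p-1}\sum_\chi\hat\rho(\chi)^3\ll N^{-1/16}\|\rho\|_2^2+N^{3/16}N^{-9/4}\log^5N,$$
which is the second claim.
\end{proof}

\section{Appendix}

We prove Theorem \ref{t:inc}. The interpolation follows Miao and Xie \cite{MX}, as presented in \cite{Yu}. The treatment of multiplicities is in the spirit of zero estimates for vector fields, cf.\ \cite{Ga}. We work over $\overline{\F}_p$.

The \emph{lift} of the curve with parameters $(z,\gamma)$ is the set of points $(x,y,z)\in\mathbb A^{s+1}$ with $(x,y)$ on the curve. It is \emph{rich} if the curve contains at least $r$ points of $P$. The union $W$ of all lifts is open, and $(x,z,\gamma)$ are coordinates on $W$. Take $\partial/\partial x$ in these coordinates and clear denominators. We get a polynomial vector field $X$ of bounded degree in $(x,y,z)$, which is tangent to the lifts and has no zeros on $W$. In case (I) it is $X=(x-z_1)\partial_x-(y-z_2)\partial_y$.

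The bidegree of a polynomial is the pair of its degrees in $(x,y)$ and in $z$. Put $m=\lceil Cn^2/r^2\rceil$ with a large $C$, and $D=\lfloor rm/10\rfloor$. Then $m\le D$, $D^2\gg Cn^2m$ and $3D<\min\{p,(r-1)m\}$. A polynomial $E$ of bidegree at most $(D,m)$ either vanishes on a given lift or has at most $3D$ zeros on it. If $E,XE,\dots,X^{l-1}E$ vanish at a point of the lift and $l\le p$, then this zero has order at least $l$.

\emph{The first polynomial.} Require $X^jF(q,z)\equiv0$ for all $q\in P$ and $j<m$. These are $O(n^2m^s)$ linear conditions on the $\gg D^2m^{s-1}$ coefficients of a polynomial $F$ of bidegree at most $(D,m)$. So there is a solution $F\ne0$, and it vanishes on all rich lifts.

\emph{The second polynomial, in case} (I). Let $F_i$ be the irreducible factors of $F$, of bidegrees $(D_i,m_i)$. For each $i$ we find $G_i$ of bidegree $O(D,m)$ which is not divisible by $F_i$ and vanishes on the rich lifts in $\{F_i=0\}$. If $F_i\nmid XF_i$, take $G_i=XF_i$.

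Suppose that $F_i\mid XF_i$. Then $m_i\ge1$, since otherwise $F_i$ would divide both of its partial derivatives. If $F_i(q,z)\equiv0$ for some $q$, then all $X^jF_i$ vanish over $q$. Hence $\{F_i=0\}$ contains the lifts of all curves through $q$, and so it is the hypersurface $(x-z_1)(y-z_2)=(q_1-z_1)(q_2-z_2)$. This happens for at most one $q$.

For all other $q\in P$ and all $j<m$, require that $F_i(q,z)$ divide $X^jG_i(q,z)$. These are $O(n^2m^2m_i)$ linear conditions. Among the polynomials of bidegree at most $(D,m)$, the multiples of $F_i$ have codimension $\gg D^2mm_i$. So some solution $G_i$ is not a multiple of $F_i$. It has at least $(r-1)m$ zeros on each rich lift in $\{F_i=0\}$, and therefore vanishes on it.

\emph{The surfaces.} Every rich lift now lies in an irreducible surface $Z$, which is a component of $\{F_i=G_i=0\}$ in case (I) and of $\{F=0\}$ in case (II). Let $e_Z$ be its multiplicity, that is, the length of the local ring $\mathcal O$ of $\mathbb A^{s+1}$ at $Z$ modulo these equations. Take closures in $\PP^2\times\PP^{s-1}$, with hyperplane classes $H,H'$, and put $\alpha_Z=\overline Z\cdot H^2$, $\beta_Z=\overline Z\cdot HH'$. B\'ezout's theorem \cite{Fu} gives
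\begin{equation}\label{f:bez}
\sum_Ze_Z\alpha_Z\ll m^{s-1},\qquad\sum_Ze_Z\beta_Z\ll Dm^{s-2}.
\end{equation}

Suppose first that $X^jE$ does not vanish on $Z$ for some $j$ and one of its equations $E$. Take the least such $j$. Let $J_l\subseteq\mathcal O$ be the ideal of those $f$ for which $f,Xf,\dots,X^{l-1}f$ vanish on $Z$. The equations lie in $J_j$, and $X^{j-l}E\in J_l\setminus J_{l+1}$ for $0\le l<j$. Hence $j\le e_Z$. The polynomial $X^jE$ has bidegree $O(e_ZD,e_Zm)$ and vanishes on every lift in $Z$. So $Z$ contains $O(e_Z(D\alpha_Z+m\beta_Z))$ lifts. By \eqref{f:bez}, all such surfaces contain $O(Dm^{s-1})$ lifts.

For any other surface $Z$, its equations vanish on the whole lift through each point of $Z\cap W$, because $3D<p$. As $Z$ is a component, $Z\cap W$ is the union of the lifts over an irreducible curve of parameters. At most four points $q$ lie on infinitely many of the corresponding plane curves, since such a point lies on the closures of all of them. Over any other $q$ the set $Z\cap W$ is finite, and by B\'ezout's theorem it has at most $\alpha_Z$ points. So $Z$ contains at most $n^2\alpha_Z/(r-4)$ rich lifts.

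Altogether there are $O(Dm^{s-1}+n^2m^{s-1}/r)=O(n^{2s}/r^{2s-1})$ rich lifts. \hfill$\Box$

\end{document}
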